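# The capacity region of the three-receiver Gaussian broadcast channel with arbitrary demands and side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity region of the three-receiver scalar Gaussian broadcast channel in which each receiver knows an arbitrary set of messages and wants an arbitrary set of messages. As a special case we obtain closed forms for the twelve private-message configurations left open by Asadi, Ong and Johnson. Their inner bound is optimal in four of these and strictly suboptimal in the other eight. We also determine the capacity region for any number of receivers in two settings: when all but two receivers want every message they lack, and when the sets of messages that the receivers must end up with are nested. The main tool is a lemma that replaces four information curves of an arbitrary code by those of a Gaussian code.

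## 1. Introduction

A transmitter broadcasts independent messages over a Gaussian channel to receivers that already know some of them. This models retransmission, the downlink of multi-way relaying, and delivery to users with caches.

### Previous results

The capacity region is known for private messages without side information (Bergmans [1]), and when every receiver wants every message it lacks (Tuncel [2]). Wu [3] solved the two-receiver problem for arbitrary demands and side information; see also Kramer and Shamai [4].

For three receivers, Oechtering, Wigger and Timo [5] solved a case in which one receiver has no side information and wants only a common message. Most other work gives each receiver one private message, which leaves 64 side information configurations.

- Yoo, Liu and Xue [6] found all 64 regions within a constant gap.
- Oechtering, Do and Skoglund [7] solved two configurations and gave a dirty-paper inner bound for a third.
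- Sima and Chen [8] solved 46 configurations.
- Asadi, Ong and Johnson [9] solved 52. They left open all eight members of their "group 4" and four members of their "group 7".

To my knowledge, those twelve configurations and the general three-receiver problem have remained open.

### New results

Theorem 1 solves the three-receiver problem in full. Each receiver may want, know or ignore a given message, so there are $3^3-2^3=19$ types of message, and all may be present at once. Theorems 2 and 3 hold for any number of receivers. Corollary 4 completes the 64 private-message cases.

We do not solve the unrestricted problem for arbitrarily many receivers. With equal signal-to-noise ratios (SNRs), that problem already contains index coding.

### Method

We study a code at all SNRs, including those at which no receiver is present. Costa's concavity of entropy power [10] controls each information curve separately, and independence of the messages couples the curves. From these two facts we locate one auxiliary SNR $\sigma$. The optimal scheme is a Marton code [11] whose two private codewords are conditionally independent at a fictitious receiver of SNR $\sigma$.

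Auxiliary observations in converse proofs go back to Ozarow [12] and were developed by Gohari and Nair [13]. Bustin and Shamai [14] studied a single information curve of a code across SNRs. Jafarian and Vishwanath [15] applied Costa's inequality to fading broadcast channels. The new step here is the simultaneous replacement of four coupled curves, Lemma 6.

## 2. Model and results

Logarithms are binary, and $C(x)=\frac12\log(1+x)$.

The messages $M_j$, indexed by a finite set $J$, are independent uniform strings of $\lceil nR_j\rceil$ bits. For $S\subseteq J$ write $M_S=(M_j)_{j\in S}$ and $R(S)=\sum_{j\in S}R_j$. The encoder maps $M_J$ to $X\in\mathbb R^n$ with $\mathbb E\|X\|^2\le n$. Receiver $k$ observes
$$Y_k=\sqrt{s_k}\,X+Z_k,\qquad Z_k\sim N(0,I_n),\quad s_k>0.$$

Receiver $k$ knows $M_{A_k}$ and wants $M_{W_k}$, where $A_k\cap W_k=\emptyset$. Its *target* is $D_k=A_k\cup W_k$. Every message is wanted by some receiver. The capacity region is the closure of the set of rate vectors $R\ge0$ achievable with vanishing average error probability.

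A **line** is a function
$$\ell(s)=r+C(ps),\qquad r\ge0,\quad 0\le p\le1 .$$
The name reflects the fact that $2^{2\ell}$ is affine in $s$.

**Definition.** Four lines $\ell_i(s)=r_i+C(p_is)$, $i\in\{\cap,a,b,\cup\}$, are **admissible** if

1. $p_\cap\ge\max(p_a,p_b)$ and $\min(p_a,p_b)\ge p_\cup$; and
2. $\ell_a+\ell_b$ and $\ell_\cap+\ell_\cup$ have the same value and the same derivative at some $\sigma\ge0$.

Given two receivers $a,b$, put $D_\cap=D_a\cap D_b$ and $D_\cup=D_a\cup D_b$.

**Theorem 1 (three receivers).** Let receiver 1 have the largest SNR, and take $a=2$, $b=3$. Put
$$\bar A_1=J\setminus A_1,\qquad P_2=(W_2\cap A_3)\setminus D_1,\qquad P_3=(W_3\cap A_2)\setminus D_1 .$$
For arbitrary demands and side information, the capacity region is the closure of the set of $R$ that satisfy, for some admissible lines,
$$R(W_k)\le C(s_k)-\ell_k(s_k),\qquad R(W_k\setminus D_\cap)\le \ell_\cap(s_k)-\ell_k(s_k)\qquad(k=a,b),\tag{1}$$
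$$R(\bar A_1)-\min\{R(P_2),R(P_3)\}\le C(s_1),\qquad R(\bar A_1\setminus D_i)\le\ell_i(s_1)\qquad(i=\cap,a,b,\cup).\tag{2}$$

Thus nine inequalities with finitely many scalar parameters describe every case. No convex hull is needed.

**Theorem 2 (two selective receivers).** Consider any number of receivers, with arbitrary SNRs and side information. Suppose $D_k=J$ for every $k\notin\{a,b\}$. The capacity region is the closure of the set of $R$ that satisfy, for some admissible lines, (1) and
$$R(W_k)\le C(s_k),\qquad R(W_k\setminus D_i)\le \ell_i(s_k)\qquad(k\ne a,b;\ \ i=\cap,a,b,\cup).\tag{3}$$

**Theorem 3 (nested targets).** Consider any number of receivers, with arbitrary SNRs. Suppose there is a chain $\emptyset=D^0\subset D^1\subset\dots\subset D^q=J$ with $D_k=D^{i(k)}$ for each $k$. Let $\mathcal S$ consist of $0$ and the receivers' SNRs. The capacity region is the closure of the set of $R$ for which there are functions $F_0,\dots,F_q$ on the finite set $\mathcal S$ such that

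- $F_i(0)=0$, $F_0\le C$ and $F_q=0$;
- each $2^{2F_i}$ is concave and each $F_{i-1}-F_i$ is nondecreasing;
- $R(W_k\setminus D^j)\le F_j(s_k)-F_{i(k)}(s_k)$ for all $k$ and all $j<i(k)$.

For the private-message problem, let $s_1\ge s_2\ge s_3$ and $W_k=\{k\}$. Put $\rho=R_1+R_3$ if neither receiver 1 nor receiver 2 knows $M_3$, and $\rho=R_1$ otherwise. For $\alpha,\beta\in[0,1]$ write
$$B_2=C(s_2)-C(\alpha s_2),\qquad B_3=C(s_3)-C(\beta s_3).$$

**Corollary 4 (the twelve open configurations).** Let $A_1\subseteq\{2,3\}$ be arbitrary.

**(a)** If $A_3=\{1,2\}$ and $A_2=\emptyset$ (the open part of group 7), the capacity region is the union over $\alpha\in[0,1]$ of
$$R_2\le B_2,\quad R_3\le C(s_3),\quad R_2+R_3\le B_2+C(\alpha s_3),\quad R_2+\rho\le B_2+C(\alpha s_1).$$
This is the inner bound of [9, Theorem 4].

**(b)** If $A_3=\{1\}$ and $A_2\subseteq\{3\}$ (group 4), the capacity region is the union over $\lambda\in[0,1]$ and $\sigma\in[0,s_2]$ of
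$$\begin{gathered}R_2\le B_2,\qquad R_3\le B_3,\qquad R_2+R_3\le B_2+B_3-\kappa,\\ R_2+\rho\le B_2+C(\alpha s_1),\qquad R(\bar A_1)\le C(s_1),\end{gathered}\tag{4}$$
where $\bar\lambda=1-\lambda$ and
$$\alpha=\frac{\lambda}{1+\bar\lambda\sigma},\qquad \beta=\frac{\bar\lambda}{1+\lambda\sigma},\qquad \kappa=C(\lambda\sigma)+C(\bar\lambda\sigma)-C(\sigma).\tag{5}$$
Whenever $s_1>s_2>s_3$, this region is strictly larger than the inner bound of [9, Theorem 2], in all eight configurations.

## 3. The converse to Theorem 2

Fix a code of length $n$. Let $Y(s)=\sqrt s\,X+Z$ with $Z\sim N(0,I_n)$ independent of the messages, and define
$$F_S(s)=\frac1n I(X;Y(s)\mid M_S),\qquad S\subseteq J,\quad s\ge0 .$$

We use two published results.

- **Costa's theorem [10].** The entropy power $\mathcal N(t)=2^{2h(X+\sqrt tZ)/n}/(2\pi e)$ is concave in $t>0$.
- **The I-MMSE formula [16].** $\frac{d}{ds}I(X;Y(s))=\frac{\log e}{2}\,\mathbb E\|X-\mathbb E[X\mid Y(s)]\|^2$.

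**Lemma 5.**

(i) $F_S$ is bounded, nondecreasing and continuously differentiable on $[0,\infty)$, and $0\le F_S\le C$.

(ii) $2^{2F_S}$ is concave.

(iii) If $S\subseteq S'$, then $F_S-F_{S'}$ is nonnegative and nondecreasing.

(iv) $F_S+F_{S'}\ge F_{S\cap S'}+F_{S\cup S'}$.

*Proof.* For (iii), note that $n(F_S-F_{S'})=I(M_{S'};Y(s)\mid M_S)$ and apply data processing. In particular $F_S\le F_\emptyset\le C$. The rest of (i) follows from the I-MMSE formula, because $X$ takes finitely many values.

For (ii), condition on a value of $M_S$. Under this conditioning, $2^{2I(X;Y(s))/n}=s\,\mathcal N(1/s)$. This is the perspective of a concave function, so it is concave. The function $2^{2F_S}$ is the geometric mean of these functions over the values of $M_S$. A geometric mean of positive concave functions is concave.

For (iv), independence of the messages shows that the difference between the two sides is
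$$\tfrac1n I(M_{S\setminus S'};M_{S'\setminus S}\mid Y(s),M_{S\cap S'})\ge0.\qquad\square$$

The tangent to $2^{2F_S}$ at any point lies above the graph, has intercept at least 1, and has slope in $[0,1]$. It therefore equals $2^{2\ell}$ for a line $\ell\ge F_S$. We call $\ell$ the *tangent line* of $F_S$ at that point.

Write $F_i=F_{D_i}$ for $i\in\{\cap,a,b,\cup\}$.

**Lemma 6 (four-line lemma).** There are admissible lines with $\ell_i\ge F_i$ on $[0,\infty)$ for all four indices, and with
$$\ell_a(s_a)=F_a(s_a),\qquad \ell_b(s_b)=F_b(s_b).$$

*Proof.* Let $\ell_a$ and $\ell_b$ be the tangent lines of $F_a$ at $s_a$ and of $F_b$ at $s_b$. By symmetry assume $p_a\ge p_b$. Put
$$f=F_\cap-\ell_a,\qquad g=F_\cup-\ell_b .$$
For $s\le s'$, Lemma 5(iii) and (iv) give
$$f(s)\le(F_\cap-F_a)(s)\le(F_\cap-F_a)(s')\le(F_b-F_\cup)(s')\le-g(s').\tag{6}$$

*Case 1: $\sup f+\sup g\le0$.* Put $c=\sup f$, $\ell_\cap=\ell_a+c$ and $\ell_\cup=\ell_b-c$. These functions dominate $F_\cap$ and $F_\cup$. In particular they are nonnegative at $0$, so they are lines. We have $p_\cap=p_a\ge p_b=p_\cup$, and $\ell_\cap+\ell_\cup=\ell_a+\ell_b$ identically. The four lines are admissible.

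*Case 2: $\sup f+\sup g>0$.* If $p_b$ were zero, $g$ would be nondecreasing and (6) would put us in Case 1. So $p_a\ge p_b>0$. Hence $f$ and $g$ tend to $-\infty$ and have maximizers $\tau_f$ and $\tau_g$. By (6), $\tau_g<\tau_f$.

By Lemma 5(ii), the superlevel sets of $f$ and $g$ are intervals. Each function is therefore nondecreasing before its maximizer and nonincreasing after it. Thus
$$f'\ge0\ge g'\ \text{ on }[\tau_g,\tau_f],\qquad f'(\tau_f)=0,\qquad (f+g)'(\tau_f)\le0 .$$

If $(f+g)'(\tau_g)\ge0$, choose $\sigma\in[\tau_g,\tau_f]$ with $(f+g)'(\sigma)=0$. Otherwise $g'(\tau_g)<0$, which forces $\tau_g=0$, and we choose $\sigma=0$.

Let $\ell_\cap$ and $\ell_\cup$ be the tangent lines of $F_\cap$ and $F_\cup$ at $\sigma$. The derivative of a line at $\sigma$ is strictly increasing in $p$. So $f'(\sigma)\ge0\ge g'(\sigma)$ gives
$$p_\cap\ge p_a\ge p_b\ge p_\cup .$$

If $(f+g)'(\sigma)=0$, the derivative condition for admissibility holds. In the remaining case, $\sigma=0$ and $p_\cap+p_\cup<p_a+p_b$. We then raise $p_\cup$ to $p_a+p_b-p_\cap$, which is at most $p_b$, and the derivative condition holds.

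Finally, (6) gives
$$(\ell_\cap+\ell_\cup-\ell_a-\ell_b)(\sigma)=f(\sigma)+g(\sigma)\le0 .$$
Raise $r_\cup$ to obtain equality. Both modifications preserve $\ell_\cup\ge F_\cup$. $\square$

Now take a sequence of codes with vanishing error probability. Suppose $M_D$ can be decoded from $(Y(s),M_A)$, where $A\subseteq D$. For each $S\subseteq D$, Fano's inequality and Lemma 5(iii) give
$$R\big((D\setminus A)\setminus S\big)\le F_{A\cup S}(s)-F_D(s)+\epsilon_n\le F_S(s)-F_D(s)+\epsilon_n,\tag{7}$$
where $\epsilon_n\to0$.

Apply (7) to receivers $a$ and $b$ with $S=\emptyset$ and $S=D_\cap$. Apply it to every other receiver with $S=\emptyset$ and $S=D_i$, noting that $F_J=0$. By Lemma 6, (1) and (3) hold up to $\epsilon_n$, for admissible lines that may depend on $n$.

The right sides are nonnegative, so the rates $(R_j-\epsilon_n)^+$ satisfy (1) and (3) exactly. Letting $n\to\infty$ proves the converse to Theorem 2.

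## 4. Admissible lines come from Gaussian variables

**Lemma 7.** Given admissible lines, there are centered, jointly Gaussian, possibly degenerate scalars $T,U,V,X$ such that $T$ is independent of $(U,V)$, $\operatorname{Var}X=1$, and
$$\operatorname{Var}(X|T)=p_\cap,\quad \operatorname{Var}(X|T,U)=p_a,\quad \operatorname{Var}(X|T,V)=p_b,\quad \operatorname{Var}(X|T,U,V)=p_\cup,$$
$$I(U;V)=r_a+r_b-r_\cap-r_\cup .\tag{8}$$
Moreover, $\ell_a+\ell_b\ge\ell_\cap+\ell_\cup$ on $[0,\infty)$.

*Proof.* Put $v_i=p_i/(1+p_i\sigma)$. The derivative condition says $v_a+v_b=v_\cap+v_\cup$. Hence
$$q_1=v_\cap-v_a,\qquad q_2=v_\cap-v_b,\qquad q_3=v_\cup$$
are nonnegative and sum to $v_\cap$.

Take independent centered Gaussians $T,Y,\xi_1,\xi_2,\xi_3$ with respective variances $1-p_\cap$, $1+p_\cap\sigma$, $q_1,q_2,q_3$. Define
$$U_j=\xi_j+\sqrt\sigma\,q_jY,\qquad X'=U_1+U_2+U_3,$$
$$Z=Y-\sqrt\sigma X'=\frac{Y}{1+p_\cap\sigma}-\sqrt\sigma\,(\xi_1+\xi_2+\xi_3).$$
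Direct calculation gives $\operatorname{Var}X'=p_\cap$, $\operatorname{Var}Z=1$ and $\operatorname{Cov}(Z,U_j)=0$. So $Y$ is an observation of $X'$ at SNR $\sigma$, with noise independent of $(U_1,U_2,U_3)$.

Set $U=U_1$, $V=U_2$ and $X=T+X'$. Given $Y$, the $U_j$ are independent with variances $q_j$. The variances of $X'$ given $(U,Y)$, $(V,Y)$ and $(U,V,Y)$ are therefore $v_a$, $v_b$ and $v_\cup$. Observing $Y$ changes a conditional variance $p$ to $p/(1+p\sigma)$, and this map is injective. This proves the stated conditional variances.

We have $I(U;V)\le I(U;Y)<\infty$. For every $s\ge0$, the chain rule gives
$$I(U;V\mid\sqrt sX'+Z)=I(U;V)+C(p_as)+C(p_bs)-C(p_\cap s)-C(p_\cup s).$$
The left side vanishes at $s=\sigma$, so the value condition gives (8). The right side is then $(\ell_a+\ell_b-\ell_\cap-\ell_\cup)(s)$, which is thus nonnegative. $\square$

## 5. Achievability in Theorem 2

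We use Marton coding [11], with the messages in $D_\cap$ placed in the common layer as in [17]. The encoder is a likelihood encoder [18]. We give the full analysis, since the other receivers must decode the same code with arbitrary side information.

Let $R$ satisfy (1) and (3). Discard messages of rate zero and multiply the other rates by $1-\eta$. Every inequality whose left side involves a nonempty set is now strict. Empty sets will correspond to errors that cannot occur.

It suffices to build a random code whose transmitted word is i.i.d. $N(0,1)$ up to vanishing total variation. Indeed, the strict inequalities persist when each $s_k$ is replaced by $s_k/(1+\delta)$ for small $\delta$. We can design for those SNRs, scale each codeword by $(1+\delta)^{-1/2}$, and replace by zero any codeword whose energy exceeds $n$.

Take the variables of Lemma 7 and write $X=\mathbb E[X|T,U,V]+G$, with $G$ independent of $(T,U,V)$. Let $I=I(U;V)$. Let $\imath$ be the logarithm of the density of $P_{UV}^n$ with respect to $P_U^n\times P_V^n$. For small $\epsilon>0$ set, rounding up to integers,
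$$N_\cap=2^{nr_\cap},\qquad N_a=2^{n(r_a+\epsilon)},\qquad N_b=2^{n(r_b+\epsilon)},\qquad L=2^{n(r_\cap+I+\epsilon)} .$$

### Codebook and encoder

All the following choices are independent. Each word is drawn i.i.d. from its marginal law.

1. For each value of $M_{D_\cap}$, draw $N_\cap$ words $T^n$.
2. For each value of $M_{D_a}$, draw $N_a$ *$a$-entries*. An entry consists of a word $U^n$ and a uniform label in $\{1,\dots,N_\cap\}$. The label and the value of $M_{D_\cap}$ identify the entry's $T$-word.
3. For each value of $M_{D_b}$, draw $N_b$ *$b$-entries* in the same way, with words $V^n$.
4. For each value $m$ of $M_J$, draw $L$ *candidates*. A candidate consists of a uniform pointer to an $a$-entry of $m_{D_a}$, a uniform pointer to a $b$-entry of $m_{D_b}$, and a word $G^n$. It determines a word $X^n$, using the $T$-word of its $a$-entry.

Give a candidate the weight
$$w=N_\cap\,\mathbf 1\{\text{its two labels agree}\}\,2^{\imath(U^n,V^n)} .$$
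The conditional mean of $w$ given either entry is 1. For each $m$, select a candidate with probability proportional to its weight, or arbitrarily if all weights vanish. Its word $X^n$ is the codeword for $m$.

### The law of the selected candidate

Fix the transmitted $m$, and let $\bar w$ be the average of its $L$ weights. We claim that $\mathbb E|\bar w-1|\to0$.

Put $w'=w\,\mathbf 1\{\imath\le n(I+\epsilon/2)\}$. Then $w'\le B:=N_\cap2^{n(I+\epsilon/2)}$, and $\mathbb Ew'\to1$ by the law of large numbers.

Consider two distinct candidates and condition on their pointers. Their truncated weights are independent if they share no entry. The expected product is at most 1 if they share one entry, and at most $B$ if they share both. The average of the truncated weights therefore has variance at most
$$\frac BL+\frac1{N_a}+\frac1{N_b}+\frac B{N_aN_b}.$$
This tends to zero by (8) and $r_\cup\ge0$, which proves the claim.

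Now consider a second experiment. Select a candidate of $m$ uniformly, give its two entries a common uniform label, and draw their words from $P_{UV}^n$. Draw everything else as before.

In this experiment the codebook has density $\bar w$ with respect to its original law. Given the codebook, the selected candidate has probability proportional to its weight. The two experiments thus differ in total variation by $\frac12\mathbb E|\bar w-1|\to0$. We analyze the second one, in which the transmitted words have exactly the i.i.d. law of Lemma 7.

For a given receiver, let $q(y|S)$ denote the density of its output given the words $S$ under that i.i.d. law.

### Receivers $a$ and $b$

Receiver $a$ examines all $a$-entries consistent with its side information. It accepts an entry if
$$\log\frac{q(y|T,U)}{q(y)}\ge n\big(C(s_a)-C(p_as_a)-\epsilon\big),$$
$$\log\frac{q(y|T,U)}{q(y|T)}\ge n\big(C(p_\cap s_a)-C(p_as_a)-\epsilon\big).$$
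It outputs the message value of an accepted entry. The true entry is accepted with probability tending to one.

An entry belonging to a wrong message value has a $U$-word independent of the transmission. There are two cases.

If it does not use the transmitted $T$-word, its first likelihood ratio has mean one. There are $O(2^{nR(W_a)}N_a)$ such entries.

If it does use the transmitted $T$-word, its second likelihood ratio has mean one. Its message value must agree with $m$ on $D_\cap$, and its label must match. The expected number of such entries is $O(2^{nR(W_a\setminus D_\cap)}N_a/N_\cap)$.

By Markov's inequality, the expected numbers of wrongly accepted entries have exponents at most
$$R(W_a)-C(s_a)+\ell_a(s_a)+2\epsilon\quad\text{and}\quad R(W_a\setminus D_\cap)-\ell_\cap(s_a)+\ell_a(s_a)+2\epsilon .$$
By (1), each is negative for small $\epsilon$ whenever the corresponding error is possible. Receiver $b$ is symmetric.

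### The other receivers

Receiver $k$ examines all candidates consistent with its side information. It accepts a candidate if its labels agree, $\imath\ge n(I-\epsilon)$, and
$$\log\frac{q(y|X)}{q(y|S)}\ge n\Big(C\big(s_k\operatorname{Var}(X|S)\big)-\epsilon\Big)\tag{9}$$
for each of $S=\emptyset,\ T,\ (T,U),\ (T,V),\ (T,U,V)$. The true candidate is accepted with probability tending to one.

Consider a candidate of some $m'\ne m$ whose labels agree. Classify it by the set $S$ of codebook positions that it shares with the true candidate. Sharing either entry implies sharing the $T$-word, so the following table is exhaustive.

| Shared words $S$ | $m'$ must agree with $m$ on | Bound on the probability of the pointer and label matches | Factor from the test on $\imath$ |
|---|---|---|---|
| $T,U,V$ | $A_k\cup D_\cup$ | $1/(N_aN_b)$ | $1$ |
| $T,U$ | $A_k\cup D_a$ | $1/(N_aN_\cap)$ | $2^{-n(I-\epsilon)}$ |
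| $T,V$ | $A_k\cup D_b$ | $1/(N_bN_\cap)$ | $2^{-n(I-\epsilon)}$ |
| $T$ | $A_k\cup D_\cap$ | $1/N_\cap^2$ | $2^{-n(I-\epsilon)}$ |
| none | $A_k$ | $1/N_\cap$ | $2^{-n(I-\epsilon)}$ |

To justify the last column, condition on the pointers, the labels, the shared words and the output. The unshared words are then independent, with their marginal laws. In the first row this is already their conditional law given $S$ in Lemma 7. In the other rows, on the event $\imath\ge n(I-\epsilon)$, it is at most $2^{-n(I-\epsilon)}$ times that conditional law.

Under that conditional law the ratio in (9) has mean one. So (9) holds with probability at most $2^{-n(C(s_k\operatorname{Var}(X|S))-\epsilon)}$.

Multiply these factors by $L$ and by the number of possible $m'$. Using (8) in the first row, the expected number of wrongly accepted candidates in the row for $D_i$ has exponent at most
$$R(W_k\setminus D_i)-\ell_i(s_k)+3\epsilon .$$
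In the last row the exponent is at most $R(W_k)-C(s_k)+3\epsilon$. By (3), these are negative for small $\epsilon$ whenever the corresponding error is possible.

The average error probability tends to zero, so some deterministic codes achieve the same. Letting $\eta\to0$ proves Theorem 2. $\square$

## 6. Proof of Theorem 1

**Converse.** Give receiver 1 the additional messages $M_{P_3}$. After decoding its own demand, it knows $M_{D_1\cup P_3}$.

A message in $A_2\setminus D_1$ is wanted by neither receiver 1 nor receiver 2. It is therefore wanted by receiver 3, and lies in $P_3$. Thus $A_2\subseteq D_1\cup P_3$.

Receiver 1 can now degrade its output to SNR $s_2$ and run the decoder of receiver 2. Since $A_3\subseteq W_1\cup W_2$, it can then simulate receiver 3 as well. So $M_J$ can be decoded from $(Y(s_1),M_{A_1\cup P_3})$.

Since $P_3\subseteq D_\cap$, inequality (7) gives
$$R(\bar A_1)-R(P_3)\le C(s_1)+\epsilon_n,\qquad R(\bar A_1\setminus D_i)\le F_i(s_1)+\epsilon_n .$$
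The same holds with $P_2$ in place of $P_3$. Lemma 6 and the argument ending Section 3 now give (1) and (2).

**Achievability.** By symmetry assume $R(P_2)\ge R(P_3)$. Split the bits of $M_{P_2}$ into two strings of rates $R(P_3)$ and $R(P_2)-R(P_3)$, padding by $O(1)$ bits if necessary.

Replace the first string and $M_{P_3}$ by their XOR, as in [9]. Treat the XOR as a new message, wanted by receivers 2 and 3 and known to no receiver. Each of these two receivers can recover its original bits from the XOR and its side information.

Also require receiver 1 to decode every message of the new problem. The new messages are independent and uniform, so Theorem 2 applies.

All the altered messages lie in $D_\cap$, both before and after the change, and $R(W_2)$ and $R(W_3)$ are unchanged. Hence (1) is unchanged. The total rate unknown to receiver 1 has fallen by $R(P_3)$, so (3) becomes (2). $\square$

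## 7. Proof of Corollary 4

In all twelve cases $P_2=P_3=\emptyset$, $D_\cup=J$ and $\rho=R(\bar A_1\setminus D_2)$. The claimed regions are closed, because their parameters range over compact sets.

For the converses, take rates and lines satisfying (1) and (2), and put $\alpha=p_2$, $\beta=p_3$. Then $R_2\le B_2-r_2$ and $\rho\le r_2+C(\alpha s_1)$. This gives the bounds on $R_2$ and $R_2+\rho$ in both parts. Also, $\ell_\cap\le\ell_2+\ell_3$ by Lemma 7.

### Part (a)

Here $D_\cap=\{2\}$. So (1) gives $R_3\le C(s_3)$ and
$$R_3\le(\ell_\cap-\ell_3)(s_3)\le r_2+C(\alpha s_3).$$
Adding $R_2\le B_2-r_2$ completes the converse.

For achievability take $\ell_\cap=\ell_2=B_2-R_2+C(\alpha s)$ and $\ell_3=\ell_\cup=0$. The only condition in (1) and (2) that is not immediate is
$$R(\bar A_1)\le R_2+\rho\le B_2+C(\alpha s_1)\le C(s_1),$$
whose last step uses $s_2\le s_1$.

### Part (b)

Put $\Phi(t)=C(t)-C(\alpha t)-C(\beta t)$. The equation $\Phi'(\sigma)=0$ reads
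$$\frac{\alpha}{1+\alpha\sigma}+\frac{\beta}{1+\beta\sigma}=\frac1{1+\sigma}.$$
It holds exactly when $\alpha,\beta$ have the form (5) for some $\lambda\in[0,1]$. In that case $\Phi(\sigma)=\kappa\ge0$, and expansion gives
$$\kappa-\Phi(s)=C\!\left(\frac{\lambda\bar\lambda\,(s-\sigma)^2}{(1+s)(1+\sigma)}\right).\tag{10}$$

**Achievability.** Given (4), put $r_2=B_2-R_2$ and $r_3=B_3-R_3$, and take
$$\ell_\cap=C,\qquad \ell_2=r_2+C(\alpha s),\qquad \ell_3=r_3+C(\beta s),\qquad \ell_\cup\equiv r_2+r_3-\kappa .$$
These lines are admissible at $\sigma$. The only condition that is not immediate follows from Lemma 7:
$$R(\bar A_1\setminus D_3)\le R_2=(C-\ell_2)(s_2)\le\ell_3(s_2)\le\ell_3(s_1).$$

**Converse.** Conditions (1) and (2) give $R_3\le B_3-r_3$ and $R(\bar A_1)\le C(s_1)$. For $0\le t\le s_2$, the bound $p_\cap\le1$ gives
$$\ell_\cap(s_2)\le \ell_\cap(t)+C(s_2)-C(t)\le r_2+r_3+C(s_2)-\Phi(t).$$
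Since $R_2\le(\ell_\cap-\ell_2)(s_2)$, it follows that
$$R_2+R_3\le B_2+B_3-\Phi(t)\qquad(0\le t\le s_2).\tag{11}$$
If $\Phi'$ vanishes at some $\sigma\in[0,s_2]$, this proves (4). Otherwise $\Phi'$ has constant sign on that interval.

If $\Phi'<0$, then $\alpha+\beta>1$. Lower $\beta$ to $1-\alpha$ and take $\sigma=0$. Then $\kappa=0$ and (4) holds.

If $\Phi'>0$, take $\sigma=s_2$. At $t=s_2$ the right side of (11) equals $B_3+C(\beta s_2)$, which is independent of $\alpha$ and nondecreasing in $\beta$. Also, $B_2+C(\alpha s_1)$ is nondecreasing in $\alpha$.

Increase $\alpha$ until either $\Phi'(s_2)=0$ or $R_2=B_2$. In the first event (4) holds. In the second, increase $\beta$ until $\Phi'(s_2)=0$. Both adjustments stop by the time the parameter reaches 1. The sum bound is preserved. After the second adjustment it implies $R_3\le B_3$, since $R_2=B_2$ and $\kappa\ge0$. So (4) holds in every case.

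**Strict improvement.** Let $s_1>s_2>s_3$. Every point in the closure of the inner bound of [9, Theorem 2] satisfies, for some $0\le x\le y\le1$,
$$\begin{gathered}R_2\le C(ys_2)-C(xs_2),\qquad R_3\le C(s_3)-C(ys_3)+C(xs_3),\\ \rho\le C(s_1)-C(ys_1)+C(xs_1).\end{gathered}$$
Take $\sigma=s_2$ and $0<\lambda<1$, and fix $R_2=B_2-\kappa=C(\beta s_2)$ and $R_3=B_3$. The first two inequalities force
$$\frac{y-x}{1+xs_2}\ge\beta\ge\frac{y-x}{1+xs_3},$$
so $x=0$ and $y=\beta$. That inner bound therefore requires $\rho\le\rho_0:=C(s_1)-C(\beta s_1)$.

The first four inequalities of (4) allow $\rho=\kappa+C(\alpha s_1)$. This exceeds $\rho_0$ by $\kappa-\Phi(s_1)$, which is positive by (10). The fifth inequality is slack at $\rho=\rho_0$ when $\lambda$ is small, because
$$R(\bar A_1)\le\rho_0+R_2+R_3\longrightarrow C(s_2)<C(s_1)\qquad(\lambda\to0).$$
Since $\rho_0\ge R_3$, the corresponding $R_1$ is nonnegative. So some $\rho>\rho_0$ is achievable in all eight configurations. $\square$

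**Example.** Let receivers 1 and 3 know each other's messages, and let receiver 2 know nothing. This is the configuration left open in [7]. The fifth inequality of (4) is then redundant, and the gain (10) at $s=s_1$ is unbounded as $s_1\to\infty$.

Take $(s_1,s_2,s_3)=(1000,10,1)$, $\sigma=10$ and $\lambda=\frac12$, so that $(R_2,R_3)\approx(0.437,0.442)$. At this pair the earlier inner bound allows $R_1\approx1.78$ bits, whereas $R_1=\frac12\log276\approx4.05$ bits lies in the capacity region.

## 8. Proof of Theorem 3

For the converse take $F_i=F_{D^i}$, and use Lemma 5, inequality (7), and the limiting argument of Section 3.

### Layer powers and rates

For achievability, interpolate each $2^{2F_i}$ piecewise affinely on $[0,\max_ks_k]$. Each piece extends to a line dominating $F_i$. The difference of two lines is monotone, so $F_{i-1}-F_i$ remains nondecreasing.

Choose $1=z_0>z_1>\dots>z_N=0$ to include the parameter $p$ of every piece. Put
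$$r_i(t)=\max_s\,[F_i(s)-C(z_ts)] .$$
Then $r_i(0)=0$, $r_q(t)=0$, and
$$F_i(s)=\min_t\,[r_i(t)+C(z_ts)].\tag{12}$$

For $i,t\ge1$ we claim that
$$d_{i,t}:=r_{i-1}(t)+r_i(t-1)-r_{i-1}(t-1)-r_i(t)\ge0 .$$
Let $s$ attain $r_{i-1}(t-1)$ and let $s'$ attain $r_i(t)$.

- If $s\le s'$, bound the first two terms below by evaluating at $s'$ and $s$ respectively. The claim follows because $F_{i-1}-F_i$ is nondecreasing.
- If $s>s'$, evaluate them at $s$ and $s'$ respectively. The claim follows because $C(z_{t-1}s)-C(z_ts)$ is nondecreasing in $s$.

### The code

Make the rate inequalities strict and handle the power constraint as in Section 5. Let $h_{i,t}$ be independent uniformly random functions from the values of $M_{D^i}$ to strings of $\lceil nd_{i,t}\rceil$ bits.

Transmit the sum of $N$ layers. Layer $t$ uses an independent i.i.d. Gaussian codebook of power $z_{t-1}-z_t$, indexed by all hash values $h_{i,t'}$ with $t'\le t$. By telescoping, the hashes $h_{i',t'}$ with $j<i'\le i$ and $t'\le u$ have total rate $r_j(u)-r_i(u)$.

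Consider receiver $k$. Put $i=i(k)$, and choose $t$ attaining (12) at $s_k$. A *hypothesis* is a value of $M_{D^i}$ consistent with the receiver's side information, together with values for the hashes $h_{i',t'}$ with $i'>i$ and $t'\le t$. A hypothesis determines the first $t$ layers. The receiver accepts it if, for every $u<t$,
$$\log\frac{q(y\mid\text{layers}\le t)}{q(y\mid\text{layers}\le u)}\ge n\big(C(z_us_k)-C(z_ts_k)-\epsilon\big).$$
The true hypothesis is accepted with probability tending to one.

For a wrong message value, let $j<i$ be the largest index such that it agrees with the truth on $D^j$. Consider its hypotheses that share exactly the first $u\le t$ layers with the truth.

- There are $O(2^{nR(W_k\setminus D^j)})$ such message values.
- The required hash collisions have probability at most $2^{-n(r_j(u)-r_i(u))}$.
- There are $O(2^{n(r_i(t)-r_i(u))})$ choices for the remaining free hashes.
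- By Markov's inequality, each is accepted with probability at most $2^{-n(C(z_us_k)-C(z_ts_k)-\epsilon)}$.

The total exponent is at most
$$R(W_k\setminus D^j)-[r_j(u)+C(z_us_k)]+F_i(s_k)+\epsilon\ \le\ R(W_k\setminus D^j)-F_j(s_k)+F_i(s_k)+\epsilon,$$
by (12). This is negative for small $\epsilon$. $\square$

**Remark.** Theorem 3 gives the capacity region of every "group leader" in Conjecture 1 of [9], for any number of receivers. There $s_1\ge s_2\ge\cdots$, $W_k=\{k\}$ and $A_{k+1}\subseteq A_k\cup\{k\}$. Each receiver can therefore simulate all weaker receivers in turn. Its target can be enlarged to $A_k\cup\{k,k+1,\dots\}$ without changing the capacity region, and these sets are nested. We make no claim about the other group members in that conjecture.
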